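\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp Global Stability of Nonlocal Traffic Flow Models\\ with Reaction Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delay and inertia generate stop-and-go waves, and connected vehicles are meant to suppress these waves by responding to many vehicles at once. We determine when they succeed, for disturbances of any size. We consider microscopic and macroscopic models on a ring road in which the desired speed is a nondecreasing function of a weighted average of spacings, and is realized through a delay and any number of first-order lags. The weights need not be monotone, positive or forward-looking. We prove that linear stability at the steepest point of the speed function implies exponential convergence of every solution to the uniform flow. The linear and the global nonlinear thresholds therefore coincide. The result includes the optimal velocity, Newell and full velocity difference models and their multi-vehicle versions. It also gives the communication range that is needed. With reaction time $\tau$, maximal slope $M$ and no relative velocity feedback, the spacings of $R$ vehicles ahead suffice to stabilize all rings globally if $R>2\tau M$, and no weighting of them does so if $R<2\tau M$.
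\end{abstract}

\section{Introduction}

Traffic on a ring road can break up into stop-and-go waves with no bottleneck present \cite{Sugiyama}. The standard explanation is that vehicles need time to react. Communication offers a remedy, since a vehicle informed about the traffic several positions ahead can respond before a wave reaches it. Huang and Du \cite{HD} gave this idea a rigorous form. For a nonlocal conservation law with instantaneous reaction, they proved that a suitable weighting of downstream information drives the traffic to the uniform flow exponentially fast. They asked how far the resulting design principle extends, and named nonlinear speed functions, discrete vehicles, nonlocality in time and look-behind terms as the next cases.

When the reaction is instantaneous, however, the local model has no instability to cure. The question that matters for design is whether nonlocal information can overcome the instability caused by reaction time, even after a jam has formed, and how much information this takes. We answer it for models whose horizon is counted in vehicles.

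\subsection{Background mathematical models}

The Lighthill--Whitham--Richards (LWR) model \cite{LW,Richards} is $\partial_t\rho+\partial_x(\rho U(\rho))=0$. Its nonlocal version \cite{BG}, studied in \cite{HD}, reads
\begin{equation}\label{eq:euler}
\partial_t\rho+\partial_x\Big(\rho\,U\Big(\int_0^\delta\rho(x+z,t)w(z)\,dz\Big)\Big)=0 .
\end{equation}
Reaction time belongs to individual vehicles, so it is natural to follow the position $X(n,t)$ of the vehicle with label $n$. In terms of the spacing $h=1/\rho$ and $V(h)=U(1/h)$, the LWR model is $\partial_tX=V(h)$. The two classical ways to add a reaction time are Newell's model \cite{Newell} and the optimal velocity model \cite{Bando}:
\begin{equation}\label{eq:classical}
\partial_tX(n,t)=V(h(n,t-\tau)),\qquad\qquad \tau\partial_t^2X+\partial_tX=V(h),
\end{equation}
where $h(n,t)=X(n+1,t)-X(n,t)$. In both, the uniform flow with spacing $\bar h$ on a long ring is unstable when $2\tau V'(\bar h)>1$.

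\subsection{Nonlocal model with reaction time}

We treat two scales together. In the \emph{microscopic case} the labels form $\Omega=\Z/N\Z$, $N\ge2$, with counting measure. In the \emph{macroscopic case} they form $\Omega=\R/N\Z$, $N>0$, with Lebesgue measure. The ring has length $N\bar h$, so $X(n+N,t)=X(n,t)+N\bar h$. The spacing $h$ and the \emph{perceived spacing} $g$ are, respectively,
\begin{align*}
h(n)&=X(n+1)-X(n), & g(n)&=\sum_{z\in\Z}w(z)h(n+z),\\
h(n)&=\partial_nX(n), & g(n)&=\int_\R w(z)h(n+z)\,dz .
\end{align*}
The desired speed $V(g)$ is perceived after a delay $T$ and passes through $r\ge0$ first-order lags:
\begin{equation}\label{eq:model}
v_0(t)=V(g(t-T))+\beta\,\partial_tg(t),\qquad
\tau_j\partial_tv_j+v_j=v_{j-1}\ \ (1\le j\le r),\qquad \partial_tX=v_r .
\end{equation}
The term with $\beta$ is a relative velocity feedback. The \emph{total reaction time} is $\tau=T+\tau_1+\dots+\tau_r$.

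When $w$ is concentrated at $z=0$, the microscopic model contains \eqref{eq:classical}, the delayed optimal velocity model \cite{BandoDelay} and the full velocity difference model \cite{JWZ}. General $w$ gives cooperative driving models of the type considered in \cite{HNS,NSH}. For $\tau=\beta=0$, the macroscopic model is the Lagrangian nonlocal LWR model of Coclite, Karlsen and Risebro \cite{CKR}. It differs from \eqref{eq:euler} in that it averages over a fixed number of vehicles instead of a fixed length of road. After rescaling $w$, the two have the same linearization at a uniform flow.

\subsection{Related work}

For \eqref{eq:euler}, global exponential stability on a ring was proved in \cite{HD} for linear $U$ and non-increasing, non-constant $w$. Local stability with a look-behind term was proved in \cite{KTP}, and stabilization by a leading vehicle in \cite{FGH}. For the Lagrangian model with a non-increasing kernel, \cite{CKR} established a maximum principle and the dissipation of all convex entropies. None of these works includes a reaction time.

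With reaction time there is an extensive linear theory; see the survey \cite{WW}, and \cite{HPX} for heterogeneous traffic. At this level it is known that looking ahead or behind enlarges the stable region \cite{LWS,NSH,HNS}. Nonlinear results are more limited. Bifurcation analysis reveals stop-and-go waves that coexist with a linearly stable uniform flow \cite{GSW,OWK}, so linear stability at one density does not decide the global behavior. Sector conditions and matrix inequalities give estimates of the region of attraction for the optimal velocity model \cite{Gisolo}. A comparison principle holds for that model when $4\tau\sup V'\le1$ \cite{FS}, which is half of the linear range. Long-time behavior with a follow-the-leader term is studied in \cite{CGK}. We know of no earlier result that identifies the global stability threshold for general kernels.

In control theory, the assertion that linear stability at every slope of a nonlinearity implies global stability is Kalman's conjecture \cite{Kalman}. It is true up to dimension three and false from dimension four on \cite{Barabanov}. Simulations indicate that it also fails for a third-order plant with delay \cite{HCZ}. Positive results for single loops come from the multiplier method of Popov, Brockett--Willems and Zames--Falb \cite{BW,ZF}; see \cite{CN,HCZ}. We use this method, and Lemma~\ref{lem:nonlinear} below is its classical inequality. The difficulty here is that the nonlinearity couples all Fourier modes, each with its own complex gain, and one multiplier must be optimal for all of them. We show that the reciprocal of the logarithmic derivative of the reaction law is such a multiplier. The reason is the Hermite--Biehler property of functions with no zeros in a half-plane \cite{Levin}.

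\subsection{Main results}

We make the following assumptions.
\begin{itemize}
\item[(\textbf{A1})] $V\in C^1(\R)$ is bounded and nondecreasing, and $M:=\sup_\R V'=\sup_{h>0}V'(h)\in(0,\infty)$.
\item[(\textbf{A2})] $T\ge0$, $\tau_j>0$ and $\tau>0$. Either $\beta=0$, or $\beta>0$, $T=0$ and $r=1$.
\item[(\textbf{A3})] $w$ is real, has compact support, and has sum or integral equal to $1$. In the macroscopic case it is Lipschitz on $(-\infty,0)$ and on $(0,\infty)$.
\end{itemize}
The \emph{symbol} of the kernel is, in the two cases,
\[
\psi(k)=(1-e^{ik})\sum_zw(z)e^{ikz},\qquad\qquad \psi(k)=-ik\int_\R w(z)e^{ikz}\,dz .
\]
Let $\Sigma_N$ be the closure of the set of values $\psi(k)$ over the nonconstant Fourier modes $e^{ikn}$ of $\Omega$. It is finite in the microscopic case. In the macroscopic case it is compact, and taking the closure adds the point $w_*=w(0+)-w(0-)=\lim_{|k|\to\infty}\psi(k)$.
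\begin{itemize}
\item[(\textbf{A4})] $\Re\zeta>0$ for all $\zeta\in\Sigma_N$.
\end{itemize}
This is the spectral property that \cite{HD} derives from monotonicity of the kernel. When $\beta=0$ it is necessary for linear exponential stability (Remark~\ref{rem:A4}).

The initial data are $X$ on $[-T,0]$ and $v_1(0),\dots,v_r(0)$. We take $X-n\bar h$ continuous in time and, in the macroscopic case, all data in $H^1(\Omega)$. The system is globally Lipschitz in $L^2(\Omega)$ and in $C(\Omega)$, so it has a unique global solution. Difference quotients and Gronwall's lemma show that $H^1$ regularity persists. We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(\Omega)$. The distance to the \emph{uniform flow} $X=n\bar h+V(\bar h)t$ is measured by
\[
E(t)=\max_{t-T\le t'\le t}\norm{g(t')-\bar h}+\sum_{j=1}^r\norm{v_j(t)-V(\bar h)} .
\]

The linearization at a uniform flow with $V'(\bar h)=a$ has the characteristic functions
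\begin{equation}\label{eq:char}
F(s;a,\zeta)=P(s)+(a+\beta s)\zeta,\qquad P(s)=se^{sT}\prod_{j=1}^r(1+\tau_js),
\end{equation}
where $\zeta=\psi(k)$. Define the \emph{critical slope}
\[
M_N=\sup\{a_1>0:\ F(s;a,\zeta)\ne0\ \text{ for }\Re s\ge0,\ 0<a\le a_1,\ \zeta\in\Sigma_N\}.
\]
It does not depend on $V$. Closed formulas are given in Section~\ref{sec:examples}.

\begin{thm}\label{thm:linear}
Assume \textup{(\textbf{A1})--(\textbf{A4})}. Then
\begin{equation}\label{eq:lower}
M_N\ge\frac1\tau\Big(\beta+\min_{\zeta\in\Sigma_N}\Re\frac1\zeta\Big)>\frac\beta\tau .
\end{equation}
Every nonconstant Fourier mode of the linearization decays if $0<V'(\bar h)<M_N$. Some mode grows exponentially if $V'(\bar h)>M_N$.
\end{thm}

Thus some uniform flows are linearly unstable when $M>M_N$. Our main theorem says that this is the only obstruction to global stability, apart from the borderline case.

\begin{thm}\label{thm:main}
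Assume \textup{(\textbf{A1})--(\textbf{A4})} and $M<M_N$. Then for every $\bar h$ with $V'(\bar h)>0$ and all initial data, there are $C,\lambda>0$ such that
\begin{equation}\label{eq:main}
\norm{h(t)-\bar h}+\norm{\partial_tX(t)-V(\bar h)}\le Ce^{-\lambda t},\qquad t\ge0 .
\end{equation}
In the microscopic case the right side can be replaced by $Ce^{-\lambda t}E(0)$, where $C$ and $\lambda$ depend on the data only through an upper bound for $E(0)$.
\end{thm}

The conclusion can fail when $M=M_N$ (Section~\ref{sec:counter}). Since $M_N$ is determined by the linearization, the global design problem becomes a linear one, and it can be solved. Put $M_\infty(w)=\inf_NM_N$. Let $\mathcal W_R$ be the set of kernels that satisfy (\textbf{A3}), satisfy (\textbf{A4}) for every $N$, and use only $R$ vehicles ahead. This means that $w$ vanishes outside $\{0,\dots,R-1\}$, with $R$ an integer, or outside $[0,R]$.

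\begin{thm}\label{thm:range}
Under \textup{(\textbf{A1})--(\textbf{A2})},
\[
\sup_{w\in\mathcal W_R}M_\infty(w)=\frac{R+2\beta}{2\tau},
\]
and the supremum is approached by non-increasing, nearly constant kernels. If $R>2\tau M-2\beta$, a single kernel in $\mathcal W_R$ gives \eqref{eq:main} on rings of all sizes. If $R<2\tau M-2\beta$, every kernel in $\mathcal W_R$ has linearly unstable uniform flows on all sufficiently long rings.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} requires no smallness of the data and no concavity of $V$, and $V$ may be constant for small and large spacings. Like \eqref{eq:classical}, the model does not prevent $h\le0$ for violent initial data, and the theorem holds whether or not this occurs. If $h>0$ in the macroscopic case, the density $\rho(X(n,t),t)=1/h(n,t)$ satisfies $\int|\rho-1/\bar h|\,dx=\norm{h-\bar h}_{L^1}/\bar h$, so it converges exponentially too.
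\end{rem}

Section~\ref{sec:stability} contains the proofs. Section~\ref{sec:examples} computes the threshold for several models, and Section~\ref{sec:conclusion} lists what remains open.

\section{Stability analysis}\label{sec:stability}

Section~\ref{sec:spectral} proves Theorem~\ref{thm:linear}. Section~\ref{sec:energy} derives an energy estimate from two inequalities, one for the nonlinearity and one for the linear dynamics. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:range} in Section~\ref{sec:discussion}.

\subsection{Spectral analysis and linear stability}\label{sec:spectral}

Put
\[
\xi=X-n\bar h-V(\bar h)t,\quad p=g-\bar h,\quad u_j=v_j-V(\bar h),\quad u=u_r,\quad \phi(x)=V(\bar h+x)-V(\bar h).
\]
Then $\xi$ is periodic and $p=-L\xi$, where $L$ is the convolution operator with $Le^{ikn}=\psi(k)e^{ikn}$. In the macroscopic case, integration by parts gives
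\begin{equation}\label{eq:L}
L=w_*I+A,\qquad A\xi(n)=\int_\R w'(z)\xi(n+z)\,dz ,
\end{equation}
where $w'$ is the almost everywhere derivative. The operator $L$ is bounded and normal. It annihilates constants, and its other eigenvalues lie in $\Sigma_N$. The function $p$ has mean zero. With a prime for the time derivative, \eqref{eq:model} becomes
\begin{equation}\label{eq:S}
p'=-Lu,\qquad u_0(t)=\phi(p(t-T))+\beta p'(t),\qquad \tau_ju_j'+u_j=u_{j-1}.
\end{equation}
Since $\beta T=0$, linearization gives \eqref{eq:char}. We will use the functions
\begin{equation}\label{eq:m}
\Lambda(s)=\frac{P'(s)}{P(s)}-\frac1s=T+\sum_{j=1}^r\frac{\tau_j}{1+\tau_js},\qquad
m_a(s)=\frac1s+\Big(1+\frac\beta as\Big)\Lambda(s).
\end{equation}
Under (\textbf{A2}), $\Re\Lambda>0$ and $\Re(s\Lambda)\ge0$ for $\Re s\ge0$. Hence $\Re m_a(s)>0$ for $\Re s\ge0$, $s\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
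Suppose $F(s;a,\zeta)=0$ with $\Re s\ge0$, $a>0$ and $\zeta\in\Sigma_N$. Then $s\ne0$ and $1/\zeta=-(a+\beta s)/P(s)$.

The function $s/P(s)$ is the Laplace transform of a probability measure on $[0,\infty)$ with mean $\tau$, so $|1-s/P(s)|\le\tau|s|$. If $\beta=0$, then
\[
\frac1\zeta=-\frac as+\frac as\Big(1-\frac s{P(s)}\Big),\qquad\text{so}\qquad \Re\frac1\zeta\le a\tau .
\]
If $\beta>0$, then $1/\zeta=-a/s+(a\tau-\beta)/(1+\tau s)$, so $0<\Re(1/\zeta)\le\max(a\tau-\beta,0)$. In both cases $a\tau\ge\beta+\Re(1/\zeta)$, which proves \eqref{eq:lower}. Decay of the modes for $0<a<M_N$ follows from the definition of $M_N$.

At a zero as above, $\partial_sF=-a\zeta\,m_a(s)\ne0$ and $\partial_aF=\zeta$. The zero therefore depends smoothly on $a$, and
\[
\Re\frac{ds}{da}=\Re\frac1{a\,m_a(s)}>0 .
\]
Zeros with $\Re s\ge0$ stay bounded when $a$ is bounded. So this zero can be continued to all larger $a$, and it then lies in the open right half-plane. Every $a>M_N$ thus has a zero with $\Re s>0$ for some $\zeta\in\Sigma_N$. If $\zeta$ is the limit point $w_*$, Rouch\'e's theorem gives such a zero for $\psi(k)$ with $k$ large.
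\end{proof}

Since $P(s)=s+\tau s^2+O(s^3)$, for fixed $a$ and small $\zeta$ the function $F$ has the zero
\begin{equation}\label{eq:small}
s=-a\zeta+a(\beta-\tau a)\zeta^2+O(|\zeta|^3).
\end{equation}

\begin{lemm}\label{lem:sector}
Let $0<a<M_N$. There is $c>0$, depending only on $a$, $T$, the $\tau_j$, $\beta$ and $\sup|\psi|$, such that
\[
\Re\frac{\zeta}{1+\beta\zeta}\ge c|\zeta|^2\qquad\text{for all }\zeta\in\Sigma_N .
\]
\end{lemm}

\begin{proof}
If $\beta>0$, the left side equals $(\Re\zeta+\beta|\zeta|^2)/|1+\beta\zeta|^2$, and the claim is clear. Let $\beta=0$, fix a small $\varepsilon\in(0,a]$, and put $\eta=\varepsilon\zeta$. The zero $-\eta-\tau\eta^2+O(|\eta|^3)$ of $P+\eta$ has negative real part, because $\varepsilon<M_N$. As $\Re\eta^2=2(\Re\eta)^2-|\eta|^2$, this gives
\[
(1+2\tau\Re\eta)\Re\eta\ge\tau|\eta|^2-O(|\eta|^3).
\]
If $\varepsilon\sup|\psi|$ is small enough, then $\Re\eta\ge\tau|\eta|^2/4$.
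\end{proof}

\begin{rem}\label{rem:A4}
Let $\beta=0$. If $\zeta\ne0$ and $\Re\zeta\le0$, the same expansion gives a zero with $\Re s>0$ for small $a$. By the continuation argument above, there is one for every $a>0$. If $\zeta=0$, then $s=0$ is a zero. So nothing is lost by assuming (\textbf{A4}).
\end{rem}

\subsection{Energy estimate}\label{sec:energy}

In this subsection $\phi$ is any nondecreasing function with $\phi(0)=0$ and Lipschitz constant at most $M$, where $M<M_N$. We put $\Phi(x)=\int_0^x\phi$. By \eqref{eq:lower} we can fix $a$ with
\begin{equation}\label{eq:a}
M<a<M_N,\qquad \beta\le\tau a .
\end{equation}
The constants $C,c>0$ depend only on $M$, $a$, $T$, the $\tau_j$, $\beta$ and $\sup|\psi|$. About $L$ we use only that it has an orthonormal eigenbasis with eigenvalues in $\Sigma_N\cup\{0\}$. In the macroscopic case, the results therefore also apply to the \emph{one-point system}, in which $\Omega$ is a single point and $L=w_*$.

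Our multiplier is $B(s)=1/m_a(s)$. When $\beta=0$ it is simply $P/P'$.

\begin{lemm}\label{lem:B}
There are $\ell\ge1$, $c_0\ge0$ and $c_i,\alpha_i>0$ such that
\[
B(s)=c_0s+\sum_{i=1}^\ell c_i\frac{s}{s+\alpha_i}.
\]
\end{lemm}

\begin{proof}
The function $S(s)=s\,m_a(s)$ has the form $1+b_0s+\sum_jb_js/(1+\tau_js)$, with all $b_j\ge0$ and not all zero. Indeed, if $\beta=0$, then $b_0=T$ and $b_j=\tau_j$. If $\beta>0$, then $b_0=\beta/a$ and $b_1=\tau-\beta/a$, which is nonnegative by \eqref{eq:a}.

It follows that $\Im S(s)$ has the strict sign of $\Im s$, that $S>0$ on $[0,\infty)$, and that $S'>0$ on the real axis away from the poles. So the zeros $-\alpha_i$ of $S$ are negative and simple, and $1/S$ has positive residues there. The rational function $1/S$ is nonconstant and has a limit $c_0\ge0$ at infinity. Its partial fraction expansion gives the claim, since $B=s/S$.
\end{proof}

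For a function $e$ of $t\ge0$, let $J_ie(t)=\alpha_i\int_0^te^{-\alpha_i(t-t')}e(t')\,dt'$, so that $(J_ie)'=\alpha_i(e-J_ie)$. If $e(0)=0$, the multiplier acts in time by
\[
Be=c_0e'+\sum_{i=1}^\ell c_i(e-J_ie).
\]

\begin{lemm}[The nonlinear inequality]\label{lem:nonlinear}
Let $e:[0,\infty)\to L^2(\Omega)$ be locally Lipschitz with $e(0)=0$. Let $\chi:\R\to\R$ be nondecreasing and Lipschitz with $\chi(0)=0$. Then for all $t\ge0$,
\[
\int_0^t\ip{\chi(e)}{Be}\,dt'\ge0,\qquad
\int_0^t\ip{e}{Be}\,dt'\ge c_1\int_0^t\norm{e-J_1e}^2dt'+\frac{c_1}{2\alpha_1}\norm{J_1e(t)}^2 .
\]
\end{lemm}

\begin{proof}
Let $\Psi(x)=\int_0^x\chi\ge0$. Then $\ip{\chi(e)}{e'}=\frac d{dt}\int_\Omega\Psi(e)$, and
\[
\ip{\chi(e)}{e-J_ie}=\ip{\chi(e)-\chi(J_ie)}{e-J_ie}+\frac1{\alpha_i}\frac d{dt}\int_\Omega\Psi(J_ie).
\]
The first term on the right is nonnegative. Integrate in time, and take $\chi(x)=x$ for the second claim.
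\end{proof}

The next lemma shows that the same multiplier suits every stable mode.

\begin{lemm}[The linear inequality]\label{lem:linear}
Let $\zeta\in\Sigma_N\cup\{0\}$, let $F=F(\cdot\,;a,\zeta)$, and put
\[
Y(s)=m_a(s)\frac{P(s)+\beta s\zeta}{F(s)} .
\]
Then $Y$ is analytic with $\Re Y\ge0$ on $\Re s>0$. Suppose $f,y:[0,\infty)\to\mathbb C$ are measurable, grow at most exponentially, and have Laplace transforms related by $\hat f=aY\hat y$ for large $\Re s$. Then $\Re\int_0^tf\bar y\,dt'\ge0$ for all $t\ge0$.
\end{lemm}

\begin{proof}
Since $F'=P/s+\Lambda P+\beta\zeta$, expanding both sides gives the identity
\begin{equation}\label{eq:identity}
m_a(s)\,(P+\beta s\zeta)=F'+\frac\beta as\Lambda F,\qquad\text{that is,}\qquad Y=\frac{F'}F+\frac\beta as\Lambda .
\end{equation}
The last term has nonnegative real part. It is bounded on $\Re s\ge0$ because $\beta T=0$.

We show that $\Re(F'/F)\ge0$ for $\Re s>0$. If $\zeta=0$, then $F'/F=1/s+\Lambda$. If $\zeta\ne0$, then $F$ has no zeros with $\Re s\ge0$, because $a<M_N$. For $T=0$, $F$ is a polynomial, and $F'/F=\sum_j(s-s_j)^{-1}$ with all $\Re s_j<0$.

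For $T>0$ we have $F=P+a\zeta$. The function
\[
\Theta(s)=\frac{\overline{F(-\bar s)}}{F(s)}=\frac{P(-s)+a\bar\zeta}{P(s)+a\zeta}
\]
is analytic on $\Re s\ge0$ and has modulus one on the imaginary axis. In this half-plane $|P(-s)|\le|P(s)|$ and $|P(s)|\ge|s|$, so $\limsup_{|s|\to\infty}|\Theta|\le1$. The maximum principle gives $|\Theta|\le1$. This says that $|F(-\sigma+i\omega)|\le|F(\sigma+i\omega)|$ for $\sigma\ge0$. Differentiating at $\sigma=0$ yields $\Re(F'/F)(i\omega)\ge0$. Moreover, $F'/F\to T$ as $|s|\to\infty$ in the half-plane. The minimum principle now gives $\Re(F'/F)\ge0$ throughout.

In all cases $Y$ is bounded on $\Re s\ge\sigma$ for each $\sigma>0$. By the Paley--Wiener theorem, it defines a causal bounded operator on $e^{\sigma t}L^2(0,\infty)$. Replacing $y$ by $y_1=y\mathbf 1_{[0,t]}$ therefore does not change $f$ on $[0,t]$. Plancherel's identity gives
\[
\Re\int_0^te^{-2\sigma t'}f\bar y\,dt'=\frac a{2\pi}\int_\R\Re Y(\sigma+i\omega)\,|\hat y_1(\sigma+i\omega)|^2d\omega\ge0 .
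\]
Let $\sigma\to0$.
\end{proof}

\begin{prop}\label{prop:energy}
Every solution of \eqref{eq:S} satisfies
\begin{equation}\label{eq:energy}
\sup_{t\ge0}\Big(\int_\Omega\Phi(p)+\sum_{j=1}^r\norm{u_j}^2\Big)+\int_0^\infty\big(\norm{L\phi(p)}^2+\norm{p'}^2\big)\,dt\le CE(0)^2 .
\end{equation}
\end{prop}

\begin{proof}
Call a function of $t\ge0$ a \emph{transient} if its norm is at most $Ce^{-ct}E(0)$. Gronwall's lemma gives $E(t)\le Ce^{Ct}E(0)$.

\emph{Step 1: reduction to zero initial data.} Solving the lag equations gives
\begin{equation}\label{eq:K}
u=K*\phi(p)+\text{transient},\qquad K*f(t)=\int_{[0,t]}K(dt')f(t-t').
\end{equation}
For $\beta=0$, $K$ is the probability measure with Laplace transform $s/P(s)$. For $\beta>0$, $K(dt)=\tau^{-1}\exp(-(I+\beta L)t/\tau)\,dt$, whose density has norm at most $\tau^{-1}e^{-t/\tau}$ by (\textbf{A4}). In both cases $K$ commutes with $L$, has total mass $(I+\beta L)^{-1}$, and satisfies $\int e^{ct}\norm{K(dt)}\le C$. On a mode with eigenvalue $\zeta$, its Laplace transform is $s/(P+\beta s\zeta)$.

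Put $q(t)=\min(t,1)\,p(t)$ and $f=\phi(q)$. These are locally Lipschitz in time and vanish at $t=0$. They agree with $p$ and $\phi(p)$ for $t\ge1$. Hence
\begin{equation}\label{eq:q}
q'+LK*f=\varrho ,
\end{equation}
where $\varrho$ is a transient.

\emph{Step 2: the linear inequality.} Let $\tilde\varrho=c_0\varrho+\sum_i(c_i/\alpha_i)J_i\varrho$. This is a transient with Laplace transform $B(s)\hat\varrho/s$. Put
\[
y=B(f/a-q)+\tilde\varrho .
\]
On a mode with eigenvalue $\zeta$, equation \eqref{eq:q} gives $\hat q=\hat\varrho/s-\zeta\hat f/(P+\beta s\zeta)$. Therefore
\[
\hat y=B(s)\Big(\frac1a+\frac\zeta{P+\beta s\zeta}\Big)\hat f=\frac{\hat f}{aY(s)} .
\]
We apply Lemma~\ref{lem:linear} to each mode and sum, to get
\begin{equation}\label{eq:passive}
\int_0^t\ip fy\,dt'\ge0 .
\end{equation}

\emph{Step 3: the nonlinear inequality.} Let $M'=(M+a)/2$ and $e=q-f/M'$. The map $x\mapsto x-\phi(x)/M'$ is an increasing bi-Lipschitz bijection of $\R$. So $f=\chi(e)$ with $\chi$ as in Lemma~\ref{lem:nonlinear}. With $\varepsilon=1/M'-1/a>0$ we have $y=-Be-\varepsilon Bf+\tilde\varrho$. By \eqref{eq:passive} and the first part of Lemma~\ref{lem:nonlinear},
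\[
\varepsilon\int_0^t\ip f{Bf}\,dt'\le\int_0^t\ip f{\tilde\varrho}\,dt' .
\]
Define
\[
D(t)^2=\sup_{[0,t]}\norm{J_1f}^2+\int_0^t\norm{f-J_1f}^2dt' .
\]
Splitting $f=J_1f+(f-J_1f)$ shows that
\begin{equation}\label{eq:transient}
\int_0^t|\ip f\vartheta|\,dt'\le CE(0)D(t)\qquad\text{for every transient }\vartheta .
\end{equation}
The second part of Lemma~\ref{lem:nonlinear} now gives $D(t)^2\le CE(0)D(t)$. Thus
\begin{equation}\label{eq:D}
D(t)\le CE(0)\qquad\text{for all }t\ge0 .
\end{equation}

\emph{Step 4: the energy.} Extend $f$ and $J_1f$ by zero to $t<0$. By \eqref{eq:D}, both $f-J_1f$ and $(J_1f)'$ have norm at most $CE(0)$ in $L^2(\R;L^2(\Omega))$. In that norm, therefore,
\[
\norm{f(\cdot-t')-f}\le C(1+t')E(0)\qquad\text{for }t'\ge0 .
\]
Integrating against $K(dt')$, we find that $d=K*f-(I+\beta L)^{-1}f$ satisfies $\int_0^\infty\norm d^2dt\le CE(0)^2$. We use \eqref{eq:q}, Lemma~\ref{lem:sector} and $\norm{L^*f}=\norm{Lf}$ to obtain
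\[
\frac d{dt}\int_\Omega\Phi(q)=-\ip f{L(I+\beta L)^{-1}f}-\ip{L^*f}d+\ip f\varrho
\le-c\norm{Lf}^2+C\norm d^2+|\ip f\varrho| .
\]
Integrate and use \eqref{eq:transient} and \eqref{eq:D}. This gives the bounds on $\int_\Omega\Phi(p)$ and $L\phi(p)$ in \eqref{eq:energy} for $t\ge1$. Gronwall's lemma covers $0\le t\le1$.

Since $\phi^2\le2M\Phi$, we also have $\sup_t\norm{\phi(p)}\le CE(0)$. By \eqref{eq:K} the same bound holds for $u$, hence for $u_0$ and for all $u_j$. Finally, $p'=-K*L\phi(p)+\text{transient}$, which gives the bound on $p'$.
\end{proof}

Let $\gamma=\min_{\zeta\in\Sigma_N}|\zeta|>0$.

\begin{prop}\label{prop:decay}
Suppose that a solution of \eqref{eq:S} has $p(t)\perp\ker L$ and $|\phi(p)|\ge\kappa|p|$ pointwise for all $t\ge0$, where $0<\kappa\le M$. Then
\[
E(t)\le C\kappa^{-1}e^{-c\kappa^4\gamma^2t}E(0).
\]
\end{prop}

\begin{proof}
We have $\Phi(p)\ge\kappa^2p^2/(2M)$. The system is autonomous, so \eqref{eq:energy} gives
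\begin{equation}\label{eq:forward}
E(t)\le C\kappa^{-1}E(t_0)\qquad\text{for }t\ge t_0\ge0 .
\end{equation}
Since $p\perp\ker L$, we have $\kappa\norm p^2\le\ip p{\phi(p)}\le\gamma^{-1}\norm p\norm{L\phi(p)}$. Hence $\int_0^\infty\norm p^2dt\le C(\kappa\gamma)^{-2}E(0)^2$.

The lag equations give the same bound for each $u_j$. For $t\ge T$,
\[
\max_{[t-T,t]}\norm p^2\le2\norm{p(t)}^2+2T\int_{t-T}^t\norm{p'}^2dt' .
\]
Thus $\int_0^\infty E^2dt\le C(\kappa\gamma)^{-2}E(0)^2$. With \eqref{eq:forward} this yields $tE(t)^2\le C\kappa^{-4}\gamma^{-2}E(0)^2$. So $E$ is at least halved over every time interval of a fixed length $C\kappa^{-4}\gamma^{-2}$. One more use of \eqref{eq:forward} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since $V'(\bar h)>0$ and $V$ is nondecreasing, $\phi(x)/x$ has a positive lower bound on every bounded set. Also, the convex function $\Phi$ satisfies $\Phi(x)\ge c|x|-C$. In this subsection the constants may depend on $V$, $\bar h$, $w$, $N$ and the data.

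\emph{The microscopic case.} By \eqref{eq:energy}, $\Phi(p(n,t))\le CE(0)^2$ for each $n$. So $p$ is bounded in terms of $E(0)$, and Proposition~\ref{prop:decay} applies. Comparing Fourier coefficients gives $\norm{h-\bar h}\le2\gamma^{-1}\norm p$. Since $\norm u\le CE(t)$, the theorem follows.

\emph{The macroscopic case.} Here \eqref{eq:energy} gives only $\norm{p(t)}_{L^1}\le C$, and the spacing involves one more derivative than $p$. We proceed in three steps. Angle brackets $\langle\cdot\rangle$ denote the mean over $\Omega$, and $O(1)$ denotes a bound uniform in $n$ and $t\ge0$.

\emph{Step 1: $p$ is bounded.} By (\textbf{A4}), $w_*>0$. Let $\eta=\xi-\langle\xi\rangle$. By \eqref{eq:L}, $p=-w_*\eta-A\eta$, and $A\eta=-AL^{-1}p$. The operator $A$ has a bounded kernel, so its eigenvalues $A_k=\psi(k)-w_*$ are square summable. On nonconstant modes, $AL^{-1}$ has the symbol
\[
\frac{A_k}{\psi(k)}=\frac{A_k}{w_*}-\frac{A_k^2}{w_*\psi(k)},
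\]
and the last term is absolutely summable. So $AL^{-1}$ also has a bounded kernel, and $\norm{A\eta}_{L^\infty}\le C\norm p_{L^1}$. Therefore
\begin{equation}\label{eq:eta}
\eta=-p/w_*+O(1).
\end{equation}

Next, all $u_j$ are $O(1)$. For $\beta=0$ this holds because $\phi$ is bounded. For $\beta>0$ it follows from
\[
\tau u'+(1+\beta w_*)u=\phi(p)-\beta Au,\qquad \norm{Au}_{L^\infty}\le C\norm u\le C .
\]
Define
\[
Z=\xi-\beta p+\sum_{j=1}^r\tau_ju_j+\int_{t-T}^t\phi(p(t'))\,dt' .
\]
Equation \eqref{eq:S} and $\xi'=u$ give $Z'=\phi(p)$. So, by \eqref{eq:eta}, $\tilde Z=Z-\langle Z\rangle$ satisfies
\begin{equation}\label{eq:Z}
\tilde Z'=\phi(p)-\langle\phi(p)\rangle,\qquad \tilde Z=-(1/w_*+\beta)\,p+O(1).
\end{equation}

The $L^1$ bound gives $G_0$ such that $|p|\le G_0$ on at least half of $\Omega$ at each time. Hence
\[
\tfrac12\big(\phi(-G_0)+\inf\phi\big)\le\langle\phi(p)\rangle\le\tfrac12\big(\phi(G_0)+\sup\phi\big).
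\]
There is $G_1$ such that $\phi(G_1)$ is at least the right side and $\phi(-G_1)$ is at most the left side. (For the right side, take $G_1\ge G_0$ if $\phi(G_0)=\sup\phi$, and use the definition of the supremum otherwise.) By \eqref{eq:Z}, wherever $\tilde Z$ is sufficiently large we have $p\le-G_1$, and so $\tilde Z'\le0$. Likewise $\tilde Z'\ge0$ wherever $\tilde Z$ is sufficiently negative. Thus $\tilde Z=O(1)$ and $p=O(1)$.

Proposition~\ref{prop:decay} now gives $E(t)\le Ce^{-\lambda t}$. This proves the velocity estimate in \eqref{eq:main}.

\emph{Step 2: $p\to0$ uniformly.} Suppose that $|p(n_i,t_i)|\ge\varepsilon>0$ with $t_i\to\infty$. The functions $p(n_i,t_i+\cdot)$ and $u_j(n_i,t_i+\cdot)$, $1\le j\le r$, are uniformly bounded and uniformly Lipschitz. Moreover $p'=-w_*u-Au$, and $\norm{Au}_{L^\infty}\le C\norm u\to0$. A subsequence therefore converges locally uniformly to a bounded solution of the one-point system, defined on all of $\R$, with $|p(0)|\ge\varepsilon$. Proposition~\ref{prop:decay} for that system gives $E(0)\le Ce^{-\lambda t}E(-t)\to0$ as $t\to\infty$. This is a contradiction.

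\emph{Step 3: the spacing.} The derivatives $\partial_np$ and $\partial_nu_j$ solve \eqref{eq:S} with $\phi$ replaced by multiplication by $\phi'(p(n,t-T))$. By Step 2, this coefficient converges uniformly to $V'(\bar h)$.

Proposition~\ref{prop:decay} applies to the linear function $x\mapsto V'(\bar h)x$, with $\kappa=V'(\bar h)$. So the constant coefficient system reduces the norm $E$ of every solution with $\langle p\rangle=0$ by a factor $4$ in some fixed time $t_*$. By Gronwall's lemma, the variable coefficient system reduces it by a factor $2$ on $[t,t+t_*]$ for all large $t$. Hence $\norm{\partial_np}$ decays exponentially. Finally, $\partial_np=-L(h-\bar h)$ and $\langle h-\bar h\rangle=0$, so $\norm{h-\bar h}\le\gamma^{-1}\norm{\partial_np}$. This proves \eqref{eq:main}. \qed

\subsection{Further discussions on the main results}\label{sec:discussion}

We first prove Theorem~\ref{thm:range}. The inequality $\nu\le R/2$ below is Fej\'er's classical bound for nonnegative trigonometric polynomials, together with its continuous analogue.

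\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $w\in\mathcal W_R$. Put $\nu=\sum_z(z+\frac12)w(z)$ or $\nu=\int zw(z)\,dz$. Then $\psi(k)=-ik+\nu k^2+O(k^3)$, and $\nu\ge0$ by (\textbf{A4}). The zero \eqref{eq:small} satisfies
\begin{equation}\label{eq:long}
\Re s=a(\tau a-\beta-\nu)k^2+O(k^3).
\end{equation}
Take $k=2\pi/N$. Every slope $a$ with $\tau a>\nu+\beta$ is then unstable for all large $N$, so
\begin{equation}\label{eq:upper}
M_\infty(w)\le(\nu+\beta)/\tau .
\end{equation}

Next we show that $\nu\le R/2$. In the microscopic case,
\[
G(k):=\frac{\Re\psi(k)}{2-2\cos k}=\frac12\sum_{z=0}^{R-1}w(z)\frac{\sin((z+\frac12)k)}{\sin(k/2)}
\]
is a trigonometric polynomial of degree at most $R-1$ with mean $\frac12$. Hence $\sum_{l=0}^{R-1}G(2\pi l/R)=R/2$. In the macroscopic case,
\[
G(k):=\frac{\Re\psi(k)}{k^2}=\int_0^RW(z)\cos(kz)\,dz,\qquad W(z)=\int_z^Rw .
\]
Here $G(k)=O(k^{-2})$, $W(0)=1$ and $W(R)=0$. Poisson summation gives $\sum_{l\in\Z}G(2\pi l/R)=R/2$. In both cases $G(0)=\nu$, and the other terms of the sum are positive by (\textbf{A4}) with $N=R$. So $\nu\le R/2$.

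For the opposite inequality, let $w$ be non-increasing for $z\ge0$, with initial value $w_0=w(0)$ or $w(0+)$. In the microscopic case assume also that $w(0)>w(1)$. Summation or integration by parts gives
\[
\psi(k)=w_0\Big(1-\int e^{ikz}\mu(dz)\Big),
\]
where $\mu$ is a probability measure. It has an atom at $z=1$ in the microscopic case and a density in the macroscopic case. So (\textbf{A4}) holds for every $N$. Moreover $|\psi-w_0|\le w_0$, which means that $\Re(1/\zeta)\ge1/(2w_0)$ on $\Sigma_N$. By \eqref{eq:lower},
\[
M_\infty(w)\ge\frac1\tau\Big(\beta+\frac1{2w_0}\Big).
\]
Such kernels exist in $\mathcal W_R$ with $w_0$ arbitrarily close to $1/R$. This identifies the supremum. The last two assertions follow from Theorem~\ref{thm:main} and from \eqref{eq:long}.
\end{proof}

\begin{rem}[Independence of the ring size]
Suppose (\textbf{A4}) holds for every $N$ and $M<M_\infty(w)$. Then one value of $a$ satisfies \eqref{eq:a} for all $N$: take $a=\beta/\tau$ if $M<\beta/\tau$, and any $a\in(M,M_\infty)$ otherwise. So the constant in \eqref{eq:energy} is independent of $N$, and disturbances of any size are amplified by at most a fixed factor in the velocity.

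Consider in addition a microscopic non-increasing kernel with $w(0)>w(1)$. Then $|\psi(k)|\ge c|1-e^{ik}|$, so $\gamma\ge c/N$ and $\norm{h-\bar h}\le C\norm p$. The proof of Theorem~\ref{thm:main} gives
\[
\norm{h(t)-\bar h}\le Ce^{-ct/N^2}E(0),
\]
with $C$ and $c$ independent of $N$ for $E(0)$ in a bounded set. By \eqref{eq:long}, the order $N^{-2}$ is optimal. In particular, no collision occurs if $E(0)$ is below a level that does not depend on $N$.
\end{rem}

\begin{rem}[Different drivers]
Section~\ref{sec:energy} never uses that $\phi$ is the same for all $n$. In the microscopic case, each vehicle may therefore have its own speed function $V_n$, provided $\max_n\sup V_n'<M_N$. If there is an equilibrium with perceived spacings $\bar g_n$ of mean $\bar h$, common speed $V_n(\bar g_n)$ and all $V_n'(\bar g_n)>0$, it attracts every solution exponentially.
\end{rem}

\subsection{A counterexample at the critical slope}\label{sec:counter}

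Consider the microscopic case with $M_N<\infty$. For $a>M_N$ there is a zero of some $F(\cdot\,;a,\psi(k))$ in the right half-plane, and for $a<M_N$ there is none. Since $\Sigma_N$ is finite, for $a=M_N$ some nonconstant mode $k$ has a zero $s=i\omega$ on the imaginary axis. Choose $V$ satisfying (\textbf{A1}) with $M=M_N$ and $V'=M_N$ near $\bar h$. For small $\varepsilon$,
\[
X(n,t)=n\bar h+V(\bar h)t+\varepsilon\cos(kn+\omega t)
\]
solves \eqref{eq:model} exactly. This traveling wave never decays, so the strict inequality in Theorem~\ref{thm:main} cannot be relaxed.

\section{Examples}\label{sec:examples}

For $\beta=0$, the critical slope is the first $a$ for which some $a\zeta$ meets the curve $-P(i\R)$. Both the modulus and the argument of $P(i\omega)$ increase with $\omega>0$. Hence
\[
M_N=\inf_{\zeta\in\Sigma_N}\frac{|P(i\omega_\zeta)|}{|\zeta|},\qquad\text{where}\qquad
T\omega_\zeta+\sum_{j=1}^r\arctan(\tau_j\omega_\zeta)=\frac\pi2-|\arg\zeta| .
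\]
The quotient is read as $+\infty$ if there is no solution $\omega_\zeta$. For a single lag and for a pure delay this gives, respectively,
\begin{equation}\label{eq:formulas}
M_N=\inf_{\zeta\in\Sigma_N}\frac{\Re\zeta}{\tau(\Im\zeta)^2},\qquad\qquad
M_N=\inf_{\zeta\in\Sigma_N}\frac{\pi/2-|\arg\zeta|}{\tau|\zeta|}.
\end{equation}

\textbf{Example 1: the classical models.} For \eqref{eq:classical} we have $\psi(k)=1-e^{ik}$. The optimal velocity model is globally stable when $2\tau M\cos^2(\pi/N)<1$. Newell's model is globally stable when $2\tau M\sin(\pi/N)<\pi/N$. The familiar linear criteria are thus also the global ones.

\textbf{Example 2: the linear decreasing kernel.} Take the macroscopic kernel $w(z)=2(R-z)/R^2$ on $[0,R]$, the main example of \cite{HD}. We claim that for every reaction law in (\textbf{A2}),
\[
M_\infty(w)=(R/3+\beta)/\tau .
\]
Here $\nu=R/3$. By \eqref{eq:lower} and \eqref{eq:upper}, it suffices to show that $\Re(1/\psi)\ge R/3$. With $x=kR>0$ we have $\psi=\frac2R\big(1-\frac{e^{ix}-1}{ix}\big)$, and the inequality becomes
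\[
x^2+x\sin x-4(1-\cos x)\ge0 .
\]
The left side vanishes at $0$ and has derivative $x(2+\cos x)-3\sin x$. This is nonnegative, because $x-3\sin x/(2+\cos x)$ has derivative $(1-\cos x)^2/(2+\cos x)^2$. The claim follows. For $\beta=0$, this kernel needs the range $3\tau M$, which is one and a half times the optimal range.

\textbf{Example 3: looking behind.} Let $w(0)=1+\theta$ and $w(-1)=-\theta$ with $\theta\ge0$, and let $\beta=0$. Then $\psi=(1+2\theta)(1-\cos k)-i\sin k$. For a single lag, \eqref{eq:formulas} gives
\[
M_N=\frac{1+2\theta}{2\tau\cos^2(\pi/N)} .
\]
So a strong enough look-behind term removes all jams, whatever the inertia. For a pure delay and even $N$, the mode $k=\pi$ gives $M_N\le\pi/(4\tau(1+2\theta))$. In that case a strong look-behind term destabilizes the flow.

\textbf{Example 4: a non-monotone kernel.} Let $(w(0),w(1),w(2))=(\frac12,\frac16,\frac13)$. Then
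\[
\Re\psi(k)=(1-\cos k)\big(\tfrac13+\cos k+\tfrac43\cos^2k\big),
\]
which is positive for $k\notin2\pi\Z$. Theorem~\ref{thm:main} applies, although the third spacing receives more weight than the second.

\section{Conclusions and future work}\label{sec:conclusion}

For the models \eqref{eq:model}, global stability at all densities is decided by the linearization at the steepest point of the speed function, apart from the borderline case $M=M_N$. This holds for discrete vehicles and for the continuum, and for general kernels and speed functions. It also makes the design principle of \cite{HD} quantitative. A decreasing weight is a simple way to damp every mode, but it is not necessary, and the longest reaction times are tolerated by weights that decrease only slightly. The required range is $2\tau M-2\beta$ vehicles.

Three problems are not settled here. First, we count the horizon in vehicles. The sharp global threshold for the fixed road window of \eqref{eq:euler} with reaction time remains open, because the operator $L$ then depends on the solution. Second, Lemma~\ref{lem:B} fails when a delay is combined with relative velocity feedback, although the identity \eqref{eq:identity} survives. Third, if only some vehicles are connected, $L$ is in general not normal, and we do not know whether the linear and global thresholds still agree.

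\end{document}
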